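\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\trap}{trap}
\DeclareMathOperator{\core}{core}
\DeclareMathOperator{\slack}{slack}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\hO}{\widehat{O}}

\title{Faster exact algorithms for packing and covering matroids\\
via sampled exchanges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $k$-fold matroid union problem asks for $k$ independent sets of
maximum total size subject to integer capacities on the elements. It
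contains base packing and base covering as special cases. For a
matroid with $n$ elements and rank $r$, Quanrud solved it with
$\tO(n+\min\{\opt\cdot r,\ \opt^{3/2}\})$ independence queries. We
give a Las Vegas algorithm that makes
\[
  O(n)+\opt\sqrt{\opt/k}\cdot r^{\delta}\log^{O(1/\delta)}(kr)
\]
queries in expectation, for every fixed $\delta\in(0,1)$. As
$\opt\le kr$, this improves the first of Quanrud's bounds by a factor
of almost $\sqrt r$ and the second by a factor of almost $\sqrt k$.
With unit capacities, a maximum base packing and a minimum base
covering can be found with $n^{1+o(1)}\sqrt r$ queries, in place of
$\tO(\min\{nr,n^{3/2}\})$. The improvement comes from a new invariant
on push-relabel levels that shrinks the duality gap without adding
levels. We show how to maintain this invariant while searching, in
most steps, only a random sample of the $k$ sets.
\end{abstract}

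\section{Introduction}

How many disjoint bases does a matroid contain, and how few bases
suffice to cover it? These are the \emph{base packing} and \emph{base
covering} problems. Both reduce to \emph{$k$-fold matroid union},
where the goal is to find $k$ disjoint independent sets of maximum
total size. More generally, each element has an integer capacity that
limits how many of the sets may use it. This work gives a faster exact
algorithm for all three problems in the independence oracle model.

Our starting point is the algorithm of Quanrud \cite{Qua24}, which
builds on the matroid push-relabel framework of Frank and Mikl\'os
\cite{FM12}. It computes an approximate solution by push-relabel and
then adds the missing elements one augmenting path at a time. Each of
these paths is found by a search through all $k$ sets. We show that
when many elements are still missing, an augmenting path can be found
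at a proportionally smaller amortized cost.

\subsection{Outline of results}

Let $n$ be the number of elements, $r$ the rank, and $\opt\le kr$ the
optimum value. We measure algorithms by their number of independence
queries. The notation $\tO(\cdot)$ hides polylogarithmic factors, and
$\hO(\cdot)$ hides a factor of
\[
  2^{O(\sqrt{\log r\,\log\log(kr)})}\log^{O(1)}(kr).
\]
This factor is $O(r^{\delta}\log^{O(1/\delta)}(kr))$ for each fixed
$\delta\in(0,1)$.

For $k$-fold matroid union with integer capacities, we compute optimal
primal and dual solutions with
\[
  O(n)+\hO\bigl(\opt^{3/2}/\sqrt k\bigr)
  \ \le\ O(n)+\hO\bigl(\opt\sqrt r\bigr)
\]
queries in expectation (Theorem~\ref{thm:main}). The best previous
bounds known to us are the two deterministic bounds of \cite{Qua24},
\[
  O\bigl(n+\opt\cdot r\log(kr)\bigr)
  \qquad\text{and}\qquad
  O\bigl(n+\opt\sqrt{n'\log(kr)}\bigr),
\]
where $n'=\min\{n+\opt\log r,\ kr\log(kr)\}$. Up to the factor hidden
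in $\hO$, we save $\sqrt r$ on the first and at least $\sqrt k$ on the
second. Independently of \cite{Qua24}, Blikstad, Mukhopadhyay,
Nanongkai and Tu \cite{BMNT23} obtained
$\tO(n+kr\sqrt{\min\{n,kr\}}+k\min\{n,kr\})$ for unit capacities in a
dynamic rank oracle model.

The same bound applies to packing $k$ bases and to covering by $k$
bases (Corollary~\ref{cor:fixed}). With unit capacities the optimal
$k$ for either problem is found with $n^{1+o(1)}\sqrt r$ queries
(Corollary~\ref{cor:opt}). If $r=n^{\alpha}$, the exponent of $n$
drops from $1+\min\{\alpha,1/2\}$ to $1+\alpha/2$, which is smaller
for every $\alpha\in(0,1)$. For example, partitioning a matroid of
rank $\sqrt n$ into $\sqrt n$ bases takes $n^{5/4+o(1)}$ queries
rather than $\tO(n^{3/2})$.

The saving is polynomial whenever $k$ and $r$ are polynomially
related. We obtain no improvement for constant $k$, and our algorithm
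is randomized.

\subsection{Discussion and overview of technical ideas}

A push-relabel configuration of height $h$ gives a chain of sets
$S_1\supseteq\dots\supseteq S_h$, each containing all the uncovered
elements. For every independent set $I_i$ in the solution,
$I_i\cap S_j$ spans $S_{j+1}$. Thus $I_i\cap S_j$ falls short of
spanning $S_j$ by at most $\rk(S_j)-\rk(S_{j+1})$. Summing over $i$
and averaging over $j$ shows that the solution is within $kr/h$ of
optimal. Reaching height $h$ costs about $krh$ queries, and each
further augmentation costs about $kr$. Balancing the two gives the
bound $(kr)^{3/2}$ of \cite{Qua24}.

\paragraph{Light generators.}
We keep the height fixed at $h\approx\sqrt r$ and improve the factor
$k$ in the gap instead. For a parameter $\mu$, we require $S_j$ to be
spanned by elements that lie in $\spn(I_i\cap S_j)$ for all but $\mu$
indices $i$. The gap is then at most $\mu r/h$. An element that can
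leave $S_j$ through more than $\mu$ of the sets will find such a set
in a random sample of about $k/\mu$ of them. This suggests a cost of
about $kr/\mu$ per augmentation. Halving $\mu$ takes $O(\mu\sqrt r)$
augmentations, so every value of $\mu$ should cost about $kr^{3/2}$.

Several flow algorithms are precedents for this plan. Goldberg and Rao
\cite{GR98} give length zero to arcs of large capacity so that
distance cuts are small. Fujishige \cite{Fuj03} grows a search by the
total capacity between a vertex and the explored set. Karger and
Levine \cite{KL15} find augmenting paths in samples of an undirected
graph, and Li \cite{Li26} extended their approach to directed graphs
by reweighting arcs. Li's resulting bound of $mn^{1/2+o(1)}$, for
graphs with $m$ arcs and $n$ vertices, is the flow analogue of ours.
We use no reweighting.

\paragraph{Nearly closed sets.}
The main difficulty is that the elements stranded by a sample depend
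on that sample. Some of them may have many ways out through unsampled
sets, and raising their level would break the invariant. Discarding
these and resampling can go on for many rounds. We use a decreasing
sequence of sample sizes, and show that one round with a large sample
bounds the total progress of any number of rounds with a smaller one.
This is the only source of superpolylogarithmic overhead.

\paragraph{Raising without losing paths.}
Raising some elements can destroy the paths just found for others. So
before raising a set, we explore it using all $k$ independent sets,
under a budget. If the budget runs out, then raising the set makes
enough progress to pay for a new attempt. Otherwise we know exactly
which of its elements have no path, and we raise only those.

\subsection{Organization}
\begin{itemize}
\item Section~\ref{sec:prelim} fixes notation and states the results
  that we cite.
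\item Section~\ref{sec:levels} presents the invariants, the bound on
  the duality gap, and the augmentation step.
\item Section~\ref{sec:relabel} develops the relabeling procedure.
\item Section~\ref{sec:exact} assembles the algorithm for $k$-fold
  matroid union.
\item Section~\ref{sec:pc} treats base packing and covering.
\item Appendix~\ref{app} discusses further related work.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

The input is a matroid with $n$ elements and rank $r\ge1$, positive
integer capacities, and an integer $k\ge2$. (The greedy algorithm
solves the case $k=1$.) We regard an element of capacity $u$ as $u$
parallel copies and let $E$ be the set of all copies. From now on
``element'' means a member of $E$. Unused copies are stored as a
counter, so $E$ is never listed.

A \emph{packing} is a sequence of disjoint independent sets
$I_1,\dots,I_k$. Their elements are \emph{covered}, and all others are
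\emph{uncovered}. The \emph{gap} of a packing is $\opt-\sum_i|I_i|$.
The matroid union theorem \cite{NW67} states that
\begin{equation}\label{eq:minmax}
  \opt=\min_{S\subseteq E}\ \bigl(k\rk(S)+|E\setminus S|\bigr).
\end{equation}
A minimizer is an \emph{optimal dual solution}. Ours will be given as
the span of an independent set.

Logarithms are to base $2$. For a sufficiently large constant $c$, put
\[
  \lambda=\lceil c\log(2kr)\rceil,\qquad
  \beta=\sqrt{\log(2r)\log\lambda},\qquad
  \Gamma=\lambda^3\,4^{\beta}.
\]
Then $\hO(f)$ stands for $O(f\,\Gamma\lambda^{O(1)})$. The AM--GM
inequality gives $4^\beta\le(2r)^{\delta}\lambda^{1/\delta}$ for all
$\delta>0$.

If $I$ is independent, one query decides whether $x\in\spn(I)$. For
$x\in\spn(I)$, let $C(x,I)$ be the unique minimal subset of $I$ that
spans $x$. A subset $I'\subseteq I$ spans $x$ if and only if it
contains $C(x,I)$. We use two standard facts. The second is the binary
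search of \cite{CLSSW19,Ngu19}.

\begin{fact}\label{fact:exchange}
Let $I$ be independent, $x\in\spn(I)\setminus I$, and $y\in C(x,I)$.
Then $I-y+x$ is independent, and $\spn(I'-y+x)=\spn(I')$ whenever
$C(x,I)\subseteq I'\subseteq I$.
\end{fact}

\begin{fact}\label{fact:search}
Given an independent set $I$, an element $x\in\spn(I)$, and an ordered
subset $Y\subseteq I$, one can find the last element of $Y$ that lies
in $C(x,I)$, or report that there is none, with $O(\log(2r))$ queries.
\end{fact}

Our initial solution comes from the approximation algorithm of
Quanrud.

\begin{theorem}[{\cite[Section 3]{Qua24}}]\label{thm:apx}
For $\varepsilon\in(0,1)$, a packing of size at least
$(1-\varepsilon)\opt$ can be computed deterministically with
$O(n+\opt\log(kr)/\varepsilon)$ queries.
\end{theorem}

Apart from calls to the oracle, our algorithm only performs binary
searches, graph searches and list operations. It therefore runs in
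time polynomial in $n$ and $k$, and we count only queries.

\section{Levels with light generators}\label{sec:levels}

In this section and the next we fix $h=\lceil\sqrt r\rceil$ and a real
parameter $\mu\in[1/2,k]$ such that $s=k/\mu$ is an integer. Note that
$s\le2k$.

\subsection{Components of the framework}

We maintain a packing $I_1,\dots,I_k$ in which $I_1$ is a base. Each
covered element $d$ has a \emph{label} $\ell(d)\in\{0,\dots,h\}$. For
$0\le j\le h+1$, let
\[
  I_i^j=\{d\in I_i:\ell(d)\ge j\}
  \qquad\text{and}\qquad
  S_j=\spn(I_1^j).
\]
Thus $E=S_0\supseteq S_1\supseteq\dots\supseteq S_{h+1}$, and
$\rk(S_{h+1})=0$. The \emph{level} of any element $e$ is
$\lev(e)=\max\{j\le h:e\in S_j\}$. Labels and levels agree on $I_1$.
On the other sets the labels are updated lazily and may lag behind the
levels. If $\lev(e)=j<h$, then $C(e,I_1)$ contains an element with
label $j$.

An element $e\in S_j$ is \emph{$j$-light} if $e\in\spn(I_i\cap S_j)$
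for all but at most $\mu$ indices $i\in[k]$. To avoid repeating work,
we also store an independent set $P_{j,i}$, called a \emph{cache}, for
each $0\le j<h$ and $i\in[k]$. The invariants are as follows.
\begin{itemize}
\item[(I)] $I_i^j\subseteq S_j$ for all $i$ and $j$.
\item[(II)] $S_{j+1}\subseteq\spn(I_i^j)$ for all $i$ and
  $0\le j\le h$.
\item[(III)] $S_j$ is spanned by its $j$-light elements, for
  $1\le j\le h$.
\item[(IV)] $P_{j,i}\subseteq\spn(I_i^j)$ for all $i$, and
  $\spn(P_{j,1})\supseteq\dots\supseteq\spn(P_{j,k})$, for $0\le j<h$.
\end{itemize}
Invariant (II) is the usual push-relabel condition \cite{FM12,Qua24},
and the nesting in (IV) serves the same purpose as the decreasing
order of bases in \cite{Qua24}. Invariant (III) is the new
requirement. All four hold when every label is $0$ and every cache is
empty.

We charge work to the potential
\[
  \Pi=\sum_{d\text{ covered}}\ell(d)
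      +k\sum_{j=1}^{h}\rk(S_j)
      +\sum_{j,i}|P_{j,i}|,
\]
which lies between $0$ and $3khr$. None of the operations below
decreases $\Pi$. We write $\Delta\Pi$ for its increase during the
operation under discussion.

\subsection{Optimality via the invariants}

Let $\slack(S)=\sum_{i}\bigl(\rk(S)-|I_i\cap S|\bigr)$. If $S$
contains all uncovered elements, then
\[
  \slack(S)=k\rk(S)+|E\setminus S|-\sum_i|I_i|,
\]
so by \eqref{eq:minmax} the gap is at most $\slack(S)$.

\begin{lemma}\label{lem:gap}
Suppose the invariants hold and $S_h$ contains all uncovered elements.
Then the gap is at most $\mu h$. If $\mu<1$, then $\slack(S_h)=0$, so
the packing and the dual solution $S_h$ are both optimal.
\end{lemma}

\begin{proof}
Fix $j\in[h]$. By (III), a base of $S_{j+1}$ can be extended to a base
of $S_j$ by a set $Y$ of $j$-light elements. By (I) and (II),
$I_i\cap S_j$ spans $S_{j+1}$. Hence $S_j$ is spanned by $I_i\cap S_j$
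together with $Y\setminus\spn(I_i\cap S_j)$, and
\[
  \slack(S_j)\le\sum_i|Y\setminus\spn(I_i\cap S_j)|
  \le\lfloor\mu\rfloor\,|Y|
  =\lfloor\mu\rfloor\bigl(\rk(S_j)-\rk(S_{j+1})\bigr).
\]
For some $j\in[h]$ the rank difference is at most $r/h\le h$. If
$\mu<1$, the right side is $0$ for every $j$.
\end{proof}

\subsection{Augmenting along admissible paths}

A pair $x\to y$ is an \emph{admissible arc} if, for some $i$,
\[
  x\notin I_i,\qquad
  x\in\spn\bigl(I_i^{\lev(y)}\bigr),\qquad\text{and}\qquad
  y\in C(x,I_i).
\]
In this case $C(x,I_i)\subseteq I_i^{\lev(y)}$. By (I), it follows
that $\lev(x)\ge\lev(y)=\ell(y)$. An element is \emph{terminal} if
some $I_i$ does not span it. An \emph{admissible path} is a sequence
$e_0\to e_1\to\dots\to e_p$ of distinct elements joined by admissible
arcs, where $e_0$ is uncovered and $e_p$ is terminal.

\begin{lemma}\label{lem:augment}
Given an admissible path $e_0\to\dots\to e_p$, one can rearrange the
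packing so that it also covers $e_0$, using $O((p+1)\lambda)$ queries.
The sets $S_j$ are unchanged and the invariants are preserved.
\end{lemma}

\begin{proof}
Let $i_t$ be the index with $e_t\in I_{i_t}$. We first remove chords,
as in \cite{Qua24}. For $t=1,2,\dots$, use Fact~\ref{fact:search} to
find the last $e_{t'}$ with $t'\ge t$ that lies in
$C(e_{t-1},I_{i_t})$, delete $e_t,\dots,e_{t'-1}$, and renumber. Levels
do not increase along the path, while
$C(e_{t-1},I_{i_t})\subseteq S_{\lev(e_t)}$. So
$\lev(e_{t'})=\lev(e_t)$, and the new arc is admissible. At the end,
the set $C_t=C(e_{t-1},I_{i_t})$ contains $e_t$ and no later element
of the path.

Set $\ell(e_0)=\lev(e_0)$; all other elements keep their labels when
they move. Add $e_p$ to a set that does not span it. Then, for
$t=p,p-1,\dots,1$, replace $e_t$ by $e_{t-1}$ in $I_{i_t}$. When step
$t$ begins, only elements after $e_t$ have been removed from any set,
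so $C_t$ is still contained in $I_{i_t}$. By
Fact~\ref{fact:exchange}, the step preserves independence. After the
last step the sets are again disjoint.

Consider the effect of step $t$ on $I_i^j$ and $I_i\cap S_j$, where
$i=i_t$. If $j\le\lev(e_t)$, then both sets contain $C_t$ and both
receive $e_{t-1}$, so their spans are unchanged by
Fact~\ref{fact:exchange}. If $j>\lev(e_t)$, then neither loses an
element. Any element entering $I_1^j$ already lies in $S_j$, so $S_j$
is unchanged and (I) persists. No span appearing in (II)--(IV) has
shrunk, so these invariants persist too.
\end{proof}

\section{Relabeling via sampled exchanges}\label{sec:relabel}

This section constructs a procedure, called a \emph{sweep}, that
raises labels until every uncovered element outside $S_h$ has an
admissible path. Its only randomized component is the subroutine of
Lemma~\ref{lem:closed}.

\begin{lemma}\label{lem:sweep}
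Suppose the invariants hold and no call to Lemma~\ref{lem:closed}
fails. A sweep changes only labels and caches, preserves the
invariants, and makes $O(\Gamma(sr+\Delta\Pi))$ queries. Immediately
after it, an admissible path with at most $2r$ elements can be found
from any given uncovered element outside $S_h$, using $O(h\lambda)$
queries.
\end{lemma}

A sweep processes the levels $j=0,1,\dots,h-1$ in this order.
Processing level $j$ may enlarge $S_{j+1}$, but changes no other set
in the chain. Until Section~\ref{sec:sweep} we fix $j$ and write
\[
  V=\{v\in I_1:\ell(v)=j\},\qquad w=\rk(S_j)-\rk(S_{j+2}).
\]
The number $w$ stays constant while level $j$ is processed. By (I) and
(II), each $I_i$ has
\begin{equation}\label{eq:width}
  |I_i^j|-|I_i^{j+1}|\le w
\end{equation}
elements with label exactly $j$. In particular $|V|\le w$.

\subsection{Finding outlets}

We first decide which elements of $V$ can leave level $j$ directly.

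\begin{lemma}\label{lem:classify}
Given $v\in V$, one can establish one of the following with
$O((1+\Delta\Pi)\lambda)$ queries, preserving the invariants and the
chain $S_0,\dots,S_h$.
\begin{itemize}
\item $v$ is \emph{blocked}: $v\in\spn(I_i^j)$ for every $i$.
\item $v$ is an \emph{outlet}: either $v$ is terminal and we know a
  set that does not span it, or we know an admissible arc $v\to d$
  with $d\notin I_1$ and $\lev(d)=j-1$.
\end{itemize}
\end{lemma}

\begin{proof}
Find the first $i$ with $v\notin\spn(P_{j,i})$ by binary search. If
there is none, then $v$ is blocked by (IV). Otherwise there are three
cases.
\begin{enumerate}
\item If $v\in\spn(I_i^j)$, add $v$ to $P_{j,i}$ and start over. The
  caches stay nested by the choice of $i$.
\item If $v\notin\spn(I_i)$, then $v$ is terminal.
\item Otherwise $i\ne1$ and $j\ge1$. Find
  $d\in C(v,I_i)\setminus I_i^j$. If $d\in S_j$, set $\ell(d)=j$ and
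  start over. If $d\notin S_j$, note that $v\in\spn(I_i^{j-1})$ by
  (II). Hence $d\in I_i^{j-1}\subseteq S_{j-1}$, so $\lev(d)=j-1$ and
  $v\to d$ is admissible.
\end{enumerate}
Each pass takes $O(\lambda)$ queries, and every pass but the last
increases $\Pi$.
\end{proof}

Let $V_0\subseteq V$ be the set of blocked elements, so that
$V\setminus V_0$ is the set of outlets.

\subsection{Setting up the auxiliary graph}

For $i\ge2$ let $W_i=\{d\in I_i:\ell(d)=j\}$, and let $W_1=\emptyset$.
The auxiliary graph has vertex set $V\cup W_2\cup\dots\cup W_k$ and
two kinds of arcs:
\begin{enumerate}
\item $v\to d$, for $v\in V_0$ and $d\in W_i\cap C(v,I_i)$;
\item $d\to v'$, for $d\in W_i$ and $v'\in V\cap C(d,I_1)$.
\end{enumerate}
We call the indices $i\in[k]$ \emph{colors}. A \emph{step of color
$i$} is a pair of arcs $v\to d\to v'$ with $d\in W_i$. For
$v\in X\subseteq V_0$, color $i$ \emph{leaves $X$ at $v$} if there is
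a step of color $i$ from $v$ to $V\setminus X$. The set $X$ is
\emph{$\mu$-closed} if at most $\mu$ colors leave it at each of its
vertices.

To \emph{raise} a set $D\subseteq V_0$ is to give its elements the
label $j+1$. This replaces $S_{j+1}$ by
\[
  S(D)=\spn(I_1^{j+1}\cup D).
\]
Every $d\in W_i$ has $C(d,I_1)\subseteq I_1^j$ by (I). Therefore
\begin{equation}\label{eq:inside}
  d\in S(D)\iff d\text{ has no arc to }V\setminus D.
\end{equation}

\begin{lemma}\label{lem:raise}
Raising a $\mu$-closed set $D$ preserves the invariants and increases
$\Pi$ by at least $k|D|$.
\end{lemma}

\begin{proof}
The rank of $S_{j+1}$ grows by $|D|$. Invariants (I) and (IV) are
immediate, and (II) holds because the elements of $D$ are blocked. For
(III), elements that were $(j+1)$-light remain so, and it suffices to
show that each $v\in D$ becomes $(j+1)$-light. Let $i$ be a color that
does not leave $D$ at $v$. We claim that $C(v,I_i)\subseteq S(D)$.
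This is clear for $i=1$. For $i\ge2$ we have $C(v,I_i)\subseteq I_i^j$
because $v$ is blocked. Its members with label above $j$ lie in $S(D)$
by (I), and those with label $j$ lie in $S(D)$ by \eqref{eq:inside}.
\end{proof}

\subsection{Searching with a subset of the colors}

For $X\subseteq V_0$ and a set $J$ of colors, let $\trap(X,J)$ be the
set of $v\in X$ that cannot reach $V\setminus X$ by steps with colors
in $J$. This set grows with $X$ and shrinks with $J$. The oracle lets
us search cheaply for out-neighbors but not for in-neighbors, so we
compute $\trap(X,J)$ by path-based depth-first search \cite{Gab00}.

\begin{lemma}\label{lem:search}
For $X\subseteq V_0$ and $J\ne\emptyset$, one can compute $\trap(X,J)$
and record arcs that contain a path from every other vertex of $X$ to
$V\setminus X$. As it runs, the search \emph{collects} distinct
elements of $S(X)\cap\bigcup_{i\in J}W_i$. At any time when it has
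collected $y$ elements, it has made $O((|J||X|+y)\lambda)$ queries. In
particular, it makes $O(|J|w\lambda)$ queries in all.
\end{lemma}

\begin{proof}
Ignore the sets $W_i$ with $i\notin J$. The out-neighbors of $v\in X$
then form at most $|J|$ implicit \emph{lists}, one per color, and
those of $d\in W_i$ form one list. By Fact~\ref{fact:search}, a
\emph{probe} of $O(\lambda)$ queries finds a member of a list outside
a specified set, or shows that there is none.

Each vertex is new, live, dead, or on a stack, and the stack is
divided into consecutive \emph{blocks}. Initially $V\setminus X$ is
live and all else is new. Whenever the stack is empty, push a new
vertex of $X$ as a block; if there is none, stop. If all lists of the
top block are marked \emph{exhausted}, pop the block and declare its
vertices dead. Otherwise probe an unexhausted list of the top block
for a vertex $z$ that is neither dead nor in the top block. If there
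is no such $z$, mark the list exhausted. If there is, record the arc
to $z$ and apply the first case that fits.
\begin{enumerate}
\item If $z$ is in a lower block, merge that block with all blocks
  above it.
\item If $z$ is live, or if $z$ is a new vertex of some $W_i$ and one
  more probe finds (and records) an arc from $z$ to $V\setminus X$,
  declare $z$ and the whole stack live and empty the stack.
\item Otherwise push $z$ as a block. If $z\in W_i$, collect it; it
  lies in $S(X)$ by \eqref{eq:inside}.
\end{enumerate}
Each block is strongly connected by recorded arcs and has a recorded
arc to the next block. So every live vertex has a recorded path to
$V\setminus X$. An exhausted list of a stack vertex contains only dead
vertices and vertices of the same block. So no arc leaves the set of
dead vertices. The dead vertices of $X$ are therefore exactly
$\trap(X,J)$.

At most $|J||X|+y$ lists are exhausted. There are at most $|X|+y$
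pushes, and no more merges than pushes. Case 2 occurs at most $|X|$
times, since the bottom of the stack is in $X$. Finally, $|X|\le w$
and $y\le|J|w$ by \eqref{eq:width}.
\end{proof}

\subsection{Computing a $\mu$-closed set}

The next lemma is the heart of the algorithm. Its cost depends on
$s=k/\mu$ rather than on $k$.

\begin{lemma}\label{lem:closed}
There is a randomized algorithm that, with probability at least
$1-(2kr)^{-3}$, makes $O(\Gamma sw)$ queries and returns a
$\mu$-closed set $D\subseteq V_0$, together with recorded arcs that
contain a path from every vertex of $V_0\setminus D$ to an outlet.
\end{lemma}

The set $D$ may be empty, and the paths may pass through it.

\begin{proof}
A \emph{$t$-sample} consists of $t$ independent uniformly random
colors. For the analysis only, define
\[
  \psi_t(X)=\bigl\{v\in X:
    \Pr[v\in\trap(X,J)]\ge\tfrac12\bigr\},
  \qquad\text{where $J$ is a $t$-sample.}
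\]
The map $\psi_t$ is monotone and $\psi_t(X)\subseteq X$. Let
$\core_t(X)$ be the set at which the sequence
$X,\psi_t(X),\psi_t(\psi_t(X)),\dots$ stabilizes. It is a fixed point
of $\psi_t$.

A \emph{round of size $t$} on $X$ draws $\lambda$ fresh $t$-samples
$J_1,\dots,J_\lambda$ and uses Lemma~\ref{lem:search} to compute
\[
  Y=\trap(X,J_1)\cup\dots\cup\trap(X,J_\lambda).
\]
Suppose $t\ge s\lambda$ is a multiple of $\lambda$. We claim that for
fixed $X$, the following all hold except with probability at most
$(2\lambda+1)r2^{-\lambda}$.
\begin{itemize}
\item[(a)] $\psi_t(X)\subseteq Y$.
\item[(b)] $Y\subseteq\core_{t/\lambda}(X)$.
\item[(c)] At most $\mu$ colors leave $X$ at each vertex of $Y$.
\end{itemize}
For (a), a vertex of $\psi_t(X)$ is missed by all $\lambda$ traps with
probability at most $2^{-\lambda}$.

For (b), let $X_0=X$ and $X_{a+1}=\psi_{t/\lambda}(X_a)$. These sets
do not depend on the samples. A $t$-sample $J$ consists of $\lambda$
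independent $(t/\lambda)$-samples. So a vertex
$v\in X_a\setminus X_{a+1}$ lies in $\trap(X_a,J)$ with probability at
most $2^{-\lambda}$. There are at most $r$ such pairs $(v,a)$. If none
of these events occurs, then every vertex of $X_a\setminus X_{a+1}$
reaches $V\setminus X_a$ using colors in $J$. By induction on $a$, it
also reaches $V\setminus X$. Hence
$\trap(X,J)\subseteq\core_{t/\lambda}(X)$. Take a union bound over
$J_1,\dots,J_\lambda$.

For (c), suppose more than $\mu$ colors leave $X$ at $v$. Then
$v\in\trap(X,J)$ only if $J$ misses all of them, which has probability
at most $(1-\mu/k)^t\le e^{-\lambda}$. A union bound over $v$ and the
$\lambda$ samples completes the proof of the claim.

\emph{The algorithm.} Put
\[
  L=\Bigl\lceil\sqrt{\log(2r)/\log\lambda}\,\Bigr\rceil,\qquad
  K=(2r)^{1/L},\qquad
  t_q=s\lambda^{L+1-q},\qquad
  g_q=r/K^q.
\]
Start with $X=V_0$ and run stages $q=1,\dots,L$. Stage $q$ repeats the
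following. Perform a round of size $t_q$ on $X$, obtaining $Y$. If
$|X\setminus Y|>g_q$, replace $X$ by $Y$. Otherwise end the stage
\emph{without changing $X$}. After stage $L$, return $D=X$.

\emph{The number of rounds.} Assume for now that (a)--(c) hold in
every round. We show that $X$ loses at most $g_{q-1}$ vertices during
stage $q$. For $q=1$ this holds because $g_0=r$. For $q>1$, let $X^*$
be the value of $X$ when the stage begins, and let
$Z=\core_{t_q}(X^*)$. The last round of stage $q-1$ was performed on
$X^*$. It produced a set $Y$ with $|X^*\setminus Y|\le g_{q-1}$, and
$Y\subseteq Z$ by (b). So $|X^*\setminus Z|\le g_{q-1}$. No vertex of
$Z$ is lost during stage $q$, because $Z\subseteq X$ implies
\[
  Z=\psi_{t_q}(Z)\subseteq\psi_{t_q}(X),
\]
and by (a) the next round retains $\psi_{t_q}(X)$. This proves the
bound. Every round of stage $q$ but the last removes more than $g_q$
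vertices, so the stage has at most $K+1$ rounds.

In particular, it suffices that (a)--(c) hold in the first $L(K+1)$
rounds. Each round draws its samples after its input $X$ has been
determined. So the failure probability is at most
$L(K+1)(2\lambda+1)r2^{-\lambda}$, which is at most $(2kr)^{-3}$ when
$c$ is large.

\emph{Correctness.} Since $g_L=1/2$, the final round has $Y=X=D$. By
(c), $D$ is $\mu$-closed. A vertex removed from $X$ lies outside
$\trap(X,J_1)$, so it has a recorded path to an outlet or to a vertex
removed earlier. By induction it has a recorded path to an outlet.

\emph{Cost.} A round of size $t$ takes $O(\lambda^2tw)$ queries. The
total is $O(K\lambda^2w\sum_qt_q)=O(K\lambda^{L+2}sw)$. Since
$K\le2^\beta$ and $\lambda^L\le\lambda2^\beta$, this is
$O(\Gamma sw)$.
\end{proof}

\subsection{The sweep}\label{sec:sweep}

\begin{quote}
\emph{Processing level $j$:} If $V=\emptyset$, do nothing. Otherwise:
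\begin{enumerate}
\item Classify every $v\in V$ by Lemma~\ref{lem:classify}.
\item Compute a $\mu$-closed set $D\subseteq V_0$ by
  Lemma~\ref{lem:closed}.
\item Start computing $\trap(D,[k])$ by Lemma~\ref{lem:search}, and
  let $y$ count the collected elements. Interrupt the search as soon
  as $k|D|+y\ge sw$, possibly before its first query. If it is
  interrupted, raise $D$, give the collected elements the label $j+1$,
  and return to step 2.
\item If the search finishes, raise $D^*=\trap(D,[k])$ and stop.
\end{enumerate}
\end{quote}
On a return to step 2, the relabeled elements are dropped from $V$,
$V_0$ and the sets $W_i$, and the recorded arcs are discarded. The
remaining elements of $V$ keep their classification.

\begin{proof}[Proof of Lemma~\ref{lem:sweep}]
\emph{Invariants.} No color leaves $D^*$ at any vertex, so
Lemma~\ref{lem:raise} applies to both $D$ and $D^*$. The elements
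collected in step 3 lie in $S(D)$, which is the new $S_{j+1}$.
Relabeling them therefore preserves (I), and it cannot harm the other
invariants.

\emph{Cost.} Write $w_j$ for the value of $w$ when level $j$ is
processed. Step 1 takes $O((w_j+\Delta\Pi)\lambda)$ queries. One
execution of steps 2 and 3 takes $O(\Gamma sw_j)$ queries. If it is
interrupted, then $D$ is nonempty and $\Pi$ increases by at least
$k|D|+y\ge sw_j$. So over the whole sweep, the interrupted executions
cost $O(\Gamma\Delta\Pi)$.

There is at most one other execution per level. Let $\rho_j$ and
$\rho'_j$ be the ranks of $S_j$ before and after the sweep. When level
$j$ is processed, $S_j$ has its final value and $S_{j+2}$ still has
its initial value. Hence
\[
  s\sum_{j<h}w_j
  =s\sum_{j<h}(\rho_j-\rho_{j+2})+s\sum_{j<h}(\rho'_j-\rho_j)
  \le2sr+2\Delta\Pi,
\]
where we used $s\le2k$. The bound $O(\Gamma(sr+\Delta\Pi))$ follows.

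\emph{Paths within a level.} Consider the last execution of steps 2
and 3 at level $j$, and the auxiliary graph at that time. Every vertex
of $V\setminus D$ has a recorded path to an outlet, and every vertex
of $D\setminus D^*$ has a recorded path to $V\setminus D$. So every
vertex of $V\setminus D^*$ has a recorded path to an outlet. Such a
path avoids $D^*$, because no step leaves $D^*$ and $D^*$ contains no
outlet. Its vertices in $V$ thus remain at level $j$. Each of its
vertices in a set $W_i$ has an arc to $V\setminus D^*$, and so remains
at level $j$ by \eqref{eq:inside}.

All arcs of such a path are admissible. For an arc $v\to d$ this holds
because $v$ is blocked. For an arc $d\to v'$ it holds because
$d\in S_j=\spn(I_1^j)$. Processing higher levels leaves
$S_0,\dots,S_{j+1}$ unchanged and only increases labels, so these arcs
stay admissible. So do the arcs found for outlets in step 1, since
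$S_j$ does not change from then on.

\emph{A full path.} Let $e$ be uncovered with $\lev(e)=j<h$. Find
$v\in C(e,I_1)$ with label $j$; the arc $e\to v$ is admissible. Follow
a recorded path from $v$ to an outlet. If the outlet is terminal, we
are done. Otherwise follow its arc to an element $d\notin I_1$ at
level $j-1$, and continue from $d$ in the same way. All outlets at
level $0$ are terminal, so the walk ends, after $O(h\lambda)$ queries.
Deleting cycles leaves an admissible path. It alternates between
$E\setminus I_1$ and $I_1$ and ends in $I_1$, so it has at most $2r$
elements.
\end{proof}

\section{A faster exact algorithm for $k$-fold matroid union}
\label{sec:exact}

We first prove a bound in terms of $k$ and $r$. We then reduce to the
case where $r$ is about $\opt/k$.

\subsection{Scaling the parameter $\mu$}

\begin{theorem}\label{thm:kr}
A maximum packing and an optimal dual solution can be computed by a
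Las Vegas algorithm with $O(n+\lambda\Gamma kr^{3/2})$ queries in
expectation.
\end{theorem}

\begin{proof}
\emph{Initialization.} Theorem~\ref{thm:apx} with
$\varepsilon=1/(2h)$ gives a packing with gap at most $kh$. Extend
$I_1$ greedily to a base, taking elements from the other sets if
necessary. This does not increase the gap.

Next we shorten the list of uncovered elements. Start with $kh+1$
empty sets, and put each uncovered element into the first of them that
does not span it, if there is one. Their spans stay nested. So a
placement takes $O(\lambda)$ queries by binary search, and one query
to the last set rejects all remaining copies of an input element. Let
$U$ be the set of placed elements, so $|U|\le(kh+1)r$. We will cover
only elements of $U$, and at most $kh$ of them. One of the $kh+1$ sets
therefore stays entirely uncovered, and it spans every rejected
element. Consequently, whenever $S_h$ contains the uncovered elements
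of $U$, it contains all uncovered elements. The initialization takes
$O(n+khr\lambda)$ queries.

\emph{Phases.} Run one phase for each of $\mu=k/2,k/4,\dots$, ending
with the first value below $1$. There are at most $1+\log k$ phases. A
phase resets all labels to $0$, empties the caches, and repeats the
following.
\begin{enumerate}
\item Perform a sweep.
\item If $U$ has an uncovered element outside $S_h$, cover it by
  Lemmas~\ref{lem:sweep} and~\ref{lem:augment}. Otherwise end the
  phase.
\end{enumerate}
Within a phase $S_h$ only grows, so a single pass through $U$ serves
all executions of step 2.

Suppose no call to Lemma~\ref{lem:closed} fails. By
Lemma~\ref{lem:gap}, the phase for $\mu$ ends with gap at most
$\mu h$. It therefore also starts with gap at most $2\mu h$, and
performs at most $2\mu h+1$ sweeps. During the phase $\Pi$ increases
by at most $3khr$. By Lemma~\ref{lem:sweep}, the phase makes
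\[
  O\bigl(\Gamma\,((2\mu h+1)\,sr+khr)\bigr)=O(\Gamma khr)
\]
queries, where we used $\mu s=k$ and $s\le2k$. The last phase ends
with $\slack(S_h)=0$.

\emph{Failures.} A sweep makes at most $h$ calls to
Lemma~\ref{lem:closed} that are not followed by an interruption. Every
other call increases $\sum_{j=1}^h\rk(S_j)$. So up to the first
failure a phase makes at most $h(kh+1)+hr\le3kr^2$ calls, and the
whole algorithm makes at most $3k^2r^2$. With probability at least
$1/2$, none fails. We abort a run that exceeds the query bound above.
At the end of a run we check, with $O(n+kr)$ queries, that the sets
form a packing, that $S_h$ contains all uncovered elements, and that
$\slack(S_h)=0$. These conditions certify optimality. If the run is
aborted or the check fails, we start again. The expected number of
runs is at most $2$.
\end{proof}

\subsection{Reducing the rank}

When $\opt$ is much smaller than $kr$, most of the rank comes from
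elements that are easy to cover. The next lemma sets them aside. The
geometric decay in its proof is the argument behind Karger's greedy
sparsification \cite{Kar98}.

\begin{lemma}\label{lem:rank}
With $O(n+\opt\,\lambda^2)$ queries, one can compute disjoint sets
$T,A_1,\dots,A_k$ such that each $T\cup A_i$ is independent,
$A_1\cup\dots\cup A_k=E\setminus\spn(T)$, and
$k|T|\le2\,\opt\ln(2kr)$.
\end{lemma}

\begin{proof}
Start with all sets empty. We keep each $T\cup A_i$ independent, and
we keep $\spn(T\cup A_1)\supseteq\dots\supseteq\spn(T\cup A_k)$. While
some $e\notin\spn(T)$ is in no $A_i$, do the following.
\begin{enumerate}
\item If $e\notin\spn(T\cup A_k)$, add $e$ to the first $A_i$ with
  $e\notin\spn(T\cup A_i)$.
\item Otherwise, for each $i$, remove from $A_i$ one element of
  $C(e,T\cup A_i)\cap A_i$. Such an element exists since
  $e\notin\spn(T)$. Then add $e$ to $T$. By Fact~\ref{fact:exchange},
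  each $T\cup A_i$ remains independent with the same span.
\end{enumerate}
The sets $A_i$ form a packing, so there are at most $\opt+k|T|$
insertions into them and $k|T|$ removals. Each takes $O(\lambda)$
queries. Once one copy of an input element is found to be in
$\spn(T)$, all its copies are skipped. It remains to bound $|T|$.

Let $\kappa=(k-1)/\ln(2kr)\le k$, and let $F$ minimize
$\kappa\rk(F)+|E\setminus F|$. By \eqref{eq:minmax},
$\kappa\rk(F)\le\opt$. By the choice of $F$,
\begin{equation}\label{eq:sparse}
  |Y\setminus F|\le\kappa\bigl(\rk(Y)-\rk(F)\bigr)
  \qquad\text{for all }Y\supseteq F.
\end{equation}
In particular $F=\spn(F)$. We show that $T\subseteq F$ throughout,
which gives $k|T|\le k\,\opt/\kappa\le2\,\opt\ln(2kr)$.

Suppose that $T\subseteq F$ and that step 2 is about to be applied to
some $e\notin F$. Let $Y_i=\spn(F\cup A_i)$ and
$a_i=\rk(Y_i)-\rk(F)$. Since $e\in Y_i$, we have
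$1\le a_i\le|A_i\setminus F|$. The disjoint sets $A_i,\dots,A_k$ all
lie in $Y_i$. Writing $\sigma_i=a_i+\dots+a_k$, we get from
\eqref{eq:sparse} that
\[
  \sigma_i\le|Y_i\setminus F|\le\kappa a_i.
\]
So $\sigma_{i+1}=\sigma_i-a_i\le e^{-1/\kappa}\sigma_i$ for $i<k$. But
then $1\le\sigma_k\le kr\,e^{-(k-1)/\kappa}=1/2$, a contradiction.
\end{proof}

\subsection{Putting it all together}

\begin{theorem}\label{thm:main}
For integer capacities, there is a Las Vegas algorithm that computes a
maximum $k$-fold matroid union and an optimal dual solution with
\[
  O(n)+\hO\bigl(\opt^{3/2}/\sqrt k\bigr)
\]
independence queries in expectation. This is at most
$O(n)+\hO(\opt\sqrt r)$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:rank}. Then apply Theorem~\ref{thm:kr} to the
restriction of the matroid to $\spn(T)$, obtaining a packing
$I_1,\dots,I_k$ and a set $S\subseteq\spn(T)$ with
\[
  \sum_i|I_i|=k\rk(S)+|\spn(T)\setminus S|.
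\]
(If $T=\emptyset$, take empty sets and $S=\spn(\emptyset)$.) Since
$I_i\subseteq\spn(T)$ and $T\cup A_i$ is independent, the sets
$I_i\cup A_i$ form a packing. Its size is $k\rk(S)+|E\setminus S|$, so
it and $S$ are optimal by \eqref{eq:minmax}.

For the query bound, Lemma~\ref{lem:rank} gives
$k|T|^{3/2}=O(\lambda^{3/2}\opt^{3/2}/\sqrt k)$. The cost
$O(\opt\,\lambda^2)$ of that lemma is within the claimed bound when
$\opt\ge k$.

The case $\opt<k$ can be recognized and solved beforehand. Find the
loops with $n$ queries, and let $m$ be the total capacity of the other
elements. If $m\ge k$, then $\opt\ge k$. If $m<k$, then putting these
$m$ copies in separate sets is optimal, and the loops form an optimal
dual solution.

The last assertion follows from $\opt\le kr$.
\end{proof}

\section{Base packing and covering}\label{sec:pc}

\begin{corollary}\label{cor:fixed}
For integer capacities, each of the following can be done within the
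expected query bound of Theorem~\ref{thm:main}, and hence with
$O(n)+\hO(kr^{3/2})$ queries.
\begin{enumerate}
\item Find $k$ disjoint bases of $E$, or a set $S$ with
  $|E\setminus S|<k(r-\rk(S))$.
\item Find $k$ bases that cover $E$, or a set $S$ with $|S|>k\rk(S)$.
\end{enumerate}
In each case the set $S$ certifies that the bases do not exist.
\end{corollary}

\begin{proof}
Compute an optimal packing and a set $S$ with
$\opt=k\rk(S)+|E\setminus S|$. If $\opt=kr$, the packing consists of
bases. Otherwise $\opt<kr$, which rearranges to the first inequality.
If $\opt=|E|$, the packing covers $E$. We then compute one base with
$n$ queries and use it to extend each of the $k$ sets to a base. This
takes $O(kr)$ more queries, which Theorem~\ref{thm:kr} already allows.
Otherwise $\opt<|E|$, which rearranges to the second inequality.

If a covering by independent sets suffices, the extension step is
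omitted. The bound of Theorem~\ref{thm:main} in part 2 refers to this
form of the output, and the bound $O(n)+\hO(kr^{3/2})$ includes the
extension to bases.
\end{proof}

\begin{corollary}\label{cor:opt}
Consider a loopless matroid with unit capacities, and fix
$\delta\in(0,1)$. A maximum collection of disjoint bases, and a
partition into the minimum number of independent sets, can each be
computed with $O(nr^{1/2+\delta}\log^{O(1/\delta)}n)$ queries in
expectation. The expected number of queries is also
$n^{1+o(1)}\sqrt r$.
\end{corollary}

\begin{proof}
Binary search over $k\in[n]$, applying Theorem~\ref{thm:main} at each
probe. Every probe has $\opt\le n$ and $kr\le n^2$.
\end{proof}

\appendix

\section{Additional background}\label{app}

The union of $k$ different matroids was studied by Cunningham
\cite{Cun86}. Terao \cite{Ter23} improved its complexity to
$\tO(n^{7/3})$ independence queries for $k\le n$. Our algorithm needs
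the matroids to be identical, since a single base defines the levels
for all $k$ sets. With unit capacities, $k$-fold union also reduces to
matroid intersection on $nk$ elements, where the algorithm of Blikstad
\cite{Bli21} makes $\tO(nk\,\opt^{3/4})$ queries.

Like the exact bounds of \cite{Qua24}, ours are pseudopolynomial in
the capacities. When the capacities are very large compared to $n$,
strongly polynomial methods in the line of \cite{Cun84} are
preferable.

Graphic matroids admit specialized algorithms based on maximum flow.
Arkhipov and Kolmogorov \cite{AK26} pack $k$ forests in almost-linear
time when $k$ is subpolynomial, and Gholami et al.\ \cite{GHJ26}
construct a minimum forest partition of a dense simple graph in
almost-linear time. These algorithms rely on the graph structure, and
we claim no improvement over them.

\end{document}
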